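\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\newcommand{\defProblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
\textbf{#1:}\\ \textsc{Input}: #2\\ \textsc{Problem}: #3\end{minipage}}\medskip}

\title{Global schedulability of sporadic tasks is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

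\begin{abstract}
We consider real-time systems made of sporadic tasks, scheduled globally and preemptively on identical processors.
We study two problems: deciding whether 1)~a given policy meets all deadlines (schedulability), and 2)~some order of fixed priorities does (priority assignment).
For the standard policies, schedulability was known to lie in \PSPACE{}, with no matching lower bound.
Our main result is that it is \PSPACE-complete for earliest-deadline-first and for rate-monotonic scheduling, on any fixed number $m\ge2$ of processors, even when deadlines equal periods.
When deadlines may be shorter than periods, hardness on two processors extends to priority assignment and to a large class of policies, including least-laxity-first.
All these problems remain \coNP-hard with numbers in unary.
The proof adapts an encoding from parametric disjunctive timed networks: data is stored in the phases of one-clock processes, which a global objective keeps in step.
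\end{abstract}

\section{Introduction}

Schedulability analysis asks whether a set of recurring tasks always meets its deadlines.
Its basic model is the \emph{sporadic task}, which releases jobs at unpredictable times, subject to a minimum delay between two releases.
The two standard policies are earliest-deadline-first (EDF) and fixed priorities (FP), in particular rate-monotonic priorities (RM)~\cite{LL73}.

On one processor, the problem is well understood, because the worst case arises when all tasks start together and then release jobs as early as possible.
FP schedulability can be decided in pseudo-polynomial time~\cite{JP86} and is \NP-complete~\cite{EY17}.
EDF schedulability is \coNP-complete~\cite{ER10,EY15}, and reduces to one inequality when deadlines equal periods~\cite{LL73}.

On several processors under \emph{global} scheduling, where jobs migrate freely, the simultaneous start is no longer the worst case.
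Most tests are only sufficient (see~\cite{DB11} for a survey), while the exact ones explore an exponential state space~\cite{BC07,BM12,GGL13,SL16}.
Such an exploration places the problem in \PSPACE{}.
Bonifaci and Marchetti-Spaccamela~\cite{BM12} raised the question of its exact complexity.
To our knowledge, no lower bound beyond \NP- or \coNP-hardness was known for EDF or FP.

\subsection*{Contributions}

We show that the \PSPACE{} upper bound is tight for both policies, already on two processors.

Our starting point is the undecidability proof of Andr\'e, Jacobs and Lefaucheux for parametric disjunctive timed networks~\cite{AJL26}.
They give each counter of a machine to a separate one-clock process, which stores it as a phase relative to a common period.
Processes can only observe whether a location is occupied.
Without invariants, nothing obliges a process to move on time, but a \emph{global} objective can be chosen that fails unless all of them do.

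A sporadic task is also a one-clock process without invariants: it may release a job once its clock reaches its period, and it never has to.
Tasks also interact only through occupancy, as a job waits when others hold all the processors.
We therefore store bits in the phases of tasks.
Our global objective is the deadline miss of one very long job, which can only happen if the other tasks stay in step for a long time.
Two difficulties have no counterpart in~\cite{AJL26}.
First, tasks have no control structure, so the simulated machine must be encoded in execution times.
Second, a task that falls out of step is not stuck, and may even release \emph{more} work than intended.
We must prove that this never helps to cause a miss.

\paragraph{Motivating example.}
Take two processors and tasks $\tau_1,\dots,\tau_4$, in decreasing order of priority, with execution times $1,1,2,3$.
All periods and deadlines equal~$4$.
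If the tasks release together, then $\tau_1$ and $\tau_2$ run in $[0,1)$, $\tau_3$ runs in $[1,3)$, and $\tau_4$ runs in $[1,4)$, so all deadlines are met.
Now postpone the release of $\tau_2$ to time~$1$.
Then $\tau_1$ and $\tau_2$ run one after the other, alongside~$\tau_3$.
Both processors are taken during $[0,2)$, and $\tau_4$ misses its deadline.
Finding the worst case thus involves packing small jobs exactly alongside a larger one.
In our reduction, the minimum delays between releases link each packing to the next.

\paragraph{Problems.}
We consider \emph{schedulability} under a fixed policy, and the existence of a suitable \emph{priority assignment}.
Deadlines are either \emph{implicit} (equal to periods) or \emph{constrained} (at most periods).
We prove:
\begin{itemize}
\item \PSPACE-hardness of EDF and RM schedulability for every fixed $m\ge2$, with implicit deadlines, four distinct periods and total utilisation arbitrarily close to~$1$ (Section~\ref{ss:implicit});
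\item \PSPACE-hardness, for $m=2$ and constrained deadlines, of priority assignment and of schedulability under any policy that respects urgency (Section~\ref{ss:constrained});
\item \coNP-hardness of all these problems with numbers in unary (Section~\ref{ss:unary}).
\end{itemize}
For EDF with implicit deadlines, adding a second processor therefore takes the problem from polynomial time to \PSPACE-completeness.
For FP, the last result excludes an exact pseudo-polynomial test like that of~\cite{JP86}, unless $\textsf{P}=\NP$.

\paragraph{Related work.}
The closest result is due to Geeraerts, Goossens and Lindstr\"om~\cite{GGL13}, who prove \PSPACE-completeness of multiprocessor schedulability for general schedulers.
Their reduction designs the scheduler along with the tasks, so it gives no lower bound for EDF or FP.
Here the policy and the platform are fixed, and the input is only a list of execution times, deadlines and periods.
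\PSPACE-hardness is also known for the richer model of recurrent DAG tasks~\cite{BM25}, and earlier \NP-hardness results concern strictly periodic tasks~\cite{LW82}.

Several ingredients come from other works.
Phase encodings were used for parametric timed automata before~\cite{AJL26}, e.g., in~\cite{BBLS15}.
Orlin~\cite{Orlin81} showed that periodic versions of \NP-complete problems are \PSPACE-complete, and Ho and Ouaknine~\cite{HO15} used this for a routing problem with recurring deadlines.
Encoding equations in the digits of a subset sum is classical~\cite{GJ79}.
Setting one heavy task against several light ones goes back to Dhall and Liu~\cite{DL78}.

\paragraph{Outline.}
Section~\ref{s:tasks} recalls the task model, Section~\ref{s:rosters} introduces an intermediate model, and Section~\ref{s:problems} states the problems.
Lower bounds are in Section~\ref{s:hard} and upper bounds in Section~\ref{s:member}.
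Section~\ref{s:conclusion} concludes.

\section{Sporadic task systems}\label{s:tasks}

\begin{definition}[Task system]
A \emph{task} is a triple $(C,D,T)$ of positive integers with $C\le D\le T$, called its \emph{budget}, \emph{relative deadline} and \emph{period}.
A \emph{task system} is a finite list of tasks.
Its \emph{utilisation} is the sum of the ratios $C/T$.
It has \emph{implicit deadlines} if $D=T$ for every task.
\end{definition}

\begin{definition}[Job sequence]
In a \emph{job sequence}, each task $(C,D,T)$ releases jobs at non-negative integer times that are at least $T$ apart.
A job released at time~$r$ has \emph{deadline} $r+D$, and needs an integer amount of execution between $1$ and~$C$.
It is \emph{active} from its release until it has received this amount.
It \emph{misses} its deadline if it is still active at time $r+D$.
\end{definition}

In each time unit, a \emph{policy} for $m$ processors selects at most $m$ active jobs to \emph{run}, and the other active jobs \emph{wait}.
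We only follow a schedule up to its first miss, so each task has at most one active job.
A policy is \emph{work-conserving} if a job waits only when $m$ others run.
The \emph{laxity} of an active job is the time left until its deadline minus its unused budget.
It is initially $D-C$, stays constant while the job runs, and decreases at rate~$1$ while it waits.

The following work-conserving policies rank the active jobs and run the first~$m$, with ties broken by task index.
EDF ranks by deadline and LLF by laxity.
EDZL puts jobs of non-positive laxity first, and otherwise ranks by deadline.
FP follows a given order on tasks; RM and DM are the cases where tasks are ordered by period and by relative deadline.

\begin{definition}[Urgency]
An active job is \emph{more urgent} than another if its deadline, its laxity, and the relative deadline and period of its task are all strictly smaller.
A policy \emph{respects urgency} if it is work-conserving and never runs a job while a more urgent one waits.
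\end{definition}

EDF, LLF, EDZL, RM and DM all respect urgency.

\paragraph{Succinct graphs.}
Our \PSPACE{} lower bounds start from a periodic form of 0--1 programming, in the style of~\cite{Orlin81}.
Let $P$ be an integer matrix with $n$ columns, $b$ an integer vector, and $1\le d\le n/2$.
For $\xi\in\{0,1\}^n$, let $\src\xi$ consist of its first $d$ coordinates and $\tgt\xi$ of the next~$d$.
The graph $G(P,b,d)$ has vertex set $\{0,1\}^d$, and an edge from $\src\xi$ to $\tgt\xi$ for each $\xi\in\{0,1\}^n$ with $P\xi=b$.

\begin{lemma}\label{l:cycle}
Deciding whether $G(P,b,d)$ has a cycle is \PSPACE-hard.
\end{lemma}
\begin{proof}
Take a deterministic polynomial-space machine with initial configuration~$\kappa_0$.
We may assume that it halts in fewer than $2^p$ steps, with $p$ polynomial, and then repeats its last configuration.
Vertices are pairs of a bit string~$\kappa$, read as a configuration, and a $p$-bit counter~$j$.
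For $j<2^p-1$, there is an edge from $(\kappa,j)$ to $(\kappa',j+1)$ if $\kappa'$ is the successor of~$\kappa$.
There is also an edge from $(\kappa,2^p-1)$ to $(\kappa_0,0)$ if $\kappa$ is accepting.
Every cycle visits $(\kappa_0,0)$, so a cycle exists iff the machine accepts.

The edge relation is computed by a polynomial-size circuit of NAND gates.
For bits $v,v',z$, we have $z=\neg(v\wedge v')$ iff $v+v'+2z-s=2$ for some bit~$s$.
We take one such equation per gate, and one more that sets the output to~$1$.
\end{proof}

\section{Rosters}\label{s:rosters}

When budgets are tiny compared to periods, jobs come in short bursts.
The following model records only which tasks take part in each burst.

\begin{definition}[Roster]
A \emph{roster} consists of a \emph{quota}~$L$ and a finite set of at least two \emph{items}.
Each item~$i$ has a \emph{weight}~$w_i$ and a \emph{gap}~$a_i$.
All these numbers are positive integers.

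A \emph{plan} assigns a set $X_k$ of items to each $k$ in an interval of integers, called \emph{days}, so that any two days containing item~$i$ are at least $a_i$ apart.
The \emph{excess} of day~$k$ is $e_k=\sum_{i\in X_k}w_i-L$.
The \emph{score} of a finite plan is
\[
\sum_k\psi(e_k),\qquad\text{where }\ \psi(e)=\min(e,2e)=\tfrac32e-\tfrac12|e|.
\]
\end{definition}

Intuitively, on two processors, the items of a day run alongside a job of length~$L$.
Up to the quota, each unit of their work keeps both processors busy for one time unit.
Beyond the quota, two units of work are needed for the same effect.
This is why a deficit counts twice as much as a surplus.

\begin{definition}
A roster is \emph{exact} if it has a plan on~$\Z$ in which every excess is~$0$.
For positive integers $c$ and~$M$, it is \emph{$(c,M)$-lossy} if, for all~$N$, every plan on $N$ days has score at most $c-N/M$.
\end{definition}

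\begin{example}
Take $L=2$ and two items of gap~$2$.
With weights $2$ and~$2$, the roster is exact.
With weights $1$ and~$3$, any two consecutive days score at most~$-1$ and a single day scores at most~$2$, so the roster is $(3,2)$-lossy.
\end{example}

\section{Problems for sporadic task systems}\label{s:problems}

The number $m$ of processors and the policy~$\mathcal A$ are fixed.
Numbers are written in binary unless stated otherwise.

\defProblem{$\mathcal A$-schedulability problem}
{a task system (with a priority order, if $\mathcal A$ is FP)}
{Decide whether $\mathcal A$ meets all deadlines of all job sequences on $m$ processors.}

\defProblem{Priority assignment problem}
{a task system}
{Decide whether it is FP-schedulable on $m$ processors for some priority order.}

\begin{example}
The system of the introduction is not FP-schedulable with the order given there.
It is schedulable with the order $\tau_4,\tau_1,\tau_2,\tau_3$: task $\tau_4$ never waits, and the three others always have a processor available for their total budget of~$4$.
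\end{example}

\section{Hardness results}\label{s:hard}

\subsection{Encoding a graph in a roster}\label{ss:roster}

We first treat rosters.
The next result is the main ingredient of Sections~\ref{ss:implicit} and~\ref{ss:constrained}.

\begin{proposition}\label{p:roster}
Given $G=G(P,b,d)$, one can compute in polynomial time integers $c,M$ and a roster with gaps in $\{10,12\}$, which is exact if $G$ has a cycle and $(c,M)$-lossy otherwise.
\end{proposition}

In the intended plans, days form rounds of twelve, and every item appears once per round.
An item stores a bit by appearing on one or the other of two days of the round.

\paragraph{Items.}
There are twelve items of gap~$12$, called \emph{labels} and identified with the residues $t\in\Z_{12}$.
All other items have gap~$10$, and form $24$ disjoint \emph{classes} $I_1,\dots,I_{24}$.
Each class has two \emph{ends}, which are labels called its \emph{tail} and its \emph{head}.
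For each $t\in\Z_{12}$, there is
\begin{itemize}
\item a class \emph{step~$t$}, with tail $t$ and head $t+1$;
\item a class \emph{return~$t$}, with tail $t$ and head $t+2$.
\end{itemize}
A class consists of $n$ \emph{bit items}, indexed by the columns of~$P$, and $n$ \emph{blanks}.
Step classes will hold edges of~$G$, while return classes only serve to balance the weights.

\paragraph{Values.}
Consider integer vectors that have, for each $t\in\Z_{12}$, a block $Y_t$ of $d$ coordinates and a block $E_t$ with one coordinate per row of~$P$.
We give each class~$I_g$ an affine map $F_g$ from $\{0,1\}^n$ to such vectors (unlisted blocks are zero):
\begin{itemize}
\item for step~$t$, $F_g(\xi)$ has $\src\xi$ in $Y_t$, $\tgt\xi$ in $Y_{t+1}$, and $P\xi-b$ in $E_t$;
\item for return~$t$, $F_g(\xi)$ has $-\tgt\xi$ in $Y_{t+1}$.
\end{itemize}
All entries are at most $\alpha=1+\sum|P_{ij}|+\sum|b_i|$ in absolute value.
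We encode a vector $v$ by the integer $\sum_jv_j(4\alpha+1)^j$.
This encoding is linear, and a vector with entries in $[-4\alpha,4\alpha]$ has code~$0$ only if it is zero.

From now on, we identify $F_g(\xi)$ with its code, and write $F_g(\xi)=\sum_i\xi_iu_i-\gamma_g$, where $i$ ranges over the bit items of~$I_g$.
This defines an integer $u_i$ for each bit item.
For blanks, we set $u_i=0$.
For an end $t$ of~$I_g$, let
\[
\gamma_{g,t}=\gamma_g\ \text{ if $t$ is the tail},\qquad
\gamma_{g,t}=\sum_{i\in I_g}u_i-\gamma_g\ \text{ if $t$ is the head}.
\]

\paragraph{Weights.}
Let
\[
R=17n+2\sum_{g=1}^{24}\Big(|\gamma_g|+\sum_{i\in I_g}|u_i|\Big),\qquad
B_r=(64R)^{25-r}\quad(0\le r\le25).
\]
The quota is $L=B_0$.
An item $i\in I_g$ has weight $B_g+u_i$.
A label $t$ has weight $B_0-\sum_g(nB_g+\gamma_{g,t})$, where the sum is over the four classes that have $t$ as an end.
All weights are positive, as $B_{24}>R$ and $B_0>4nB_1+R$, and they have polynomially many bits.

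In any plan, let $\nu^g_k\in\{0,1,2\}$ be the number of ends of $I_g$ that belong to~$X_k$.
The excess then decomposes as
\begin{equation}\label{eq:levels}
e_k=\sum_{r=0}^{25}B_r\,e^r_k,
\end{equation}
where
\begin{align*}
e^0_k&=(\text{number of labels in }X_k)-1,\\
e^g_k&=|X_k\cap I_g|-n\,\nu^g_k\qquad(1\le g\le24),\\
e^{25}_k&=\sum_{g=1}^{24}f^g_k,\qquad\text{with }\
f^g_k=\sum_{i\in X_k\cap I_g}u_i-\sum_{t\in X_k\text{ end of }I_g}\gamma_{g,t}.
\end{align*}
By the choice of~$R$, we have $|e^r_k|\le R$ for all $r$ and~$k$, and $\sum_g\max_k|f^g_k|\le R$.

\paragraph{Regular days.}
Call day $k$ \emph{regular} if $e^0_k=\dots=e^{24}_k=0$.
Such a day contains one label~$t$, exactly $n$ items from each of the four classes with end~$t$, and nothing else.
If $t$ is the tail of~$I_g$, then $f^g_k=F_g(\xi)$, where $\xi$ indicates the bit items of $I_g$ that are \emph{present} on day~$k$.
If $t$ is the head, then $f^g_k=-F_g(\xi)$, where $\xi$ indicates those that are \emph{absent}.
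So $e_k$ is the code of the sum of the rows of Table~\ref{t:day}, and $e_k=0$ iff every column sums to zero.

\begin{table}[ht]
\centering
\caption{Contributions to the excess of a regular day with label $t$}\label{t:day}
\smallskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Class & Bits & $Y_{t-1}$ & $Y_t$ & $Y_{t+1}$ & $E_{t-1}$ & $E_t$\\
\hline
step $t$ & $\xi$ & & $\src\xi$ & $\tgt\xi$ & & $P\xi-b$\\
step $t-1$ & $\xi'$ & $-\src\xi'$ & $-\tgt\xi'$ & & $b-P\xi'$ & \\
return $t$ & $\eta$ & & & $-\tgt\eta$ & & \\
return $t-2$ & $\eta'$ & $\tgt\eta'$ & & & & \\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{l:exact}
If $G$ has a cycle, then the roster is exact.
\end{lemma}
\begin{proof}
A cycle gives vectors $(\xi_k)_{k\in\Z}$ with $P\xi_k=b$ and $\tgt\xi_k=\src\xi_{k+1}$.
Put label $t=k\bmod12$ on day~$k$.
From each of the two classes with tail~$t$, put on day~$k$ the bit items selected by~$\xi_k$, together with enough blanks to make $n$ items.
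Put the other $n$ items on day $k+1$ for the step class, and on day $k+2$ for the return class.

Each label recurs after $12$ days, and each other item after at least~$10$, so this is a plan.
Every day is regular.
On day~$k$, Table~\ref{t:day} applies with $\xi=\eta=\xi_k$, $\xi'=\xi_{k-1}$ and $\eta'=\xi_{k-2}$, and all columns sum to zero.
\end{proof}

For the converse, we need one observation on labels.
Suppose that $e^0_k=0$ on all days of a plan.
Days less than $12$ apart carry different labels, so days $k$ and $k+12$ carry the same one.
Hence there is a bijection $\sigma$ of $\Z_{12}$ such that day~$k$ carries label $\sigma(k\bmod12)$.
We say that an integer $k$ is \emph{live} for a class if $\sigma(k\bmod12)$ is one of its ends.
The labels need not come in the intended order, and the next two lemmas hold for every~$\sigma$.

Let $M=2(12\cdot2^d+1)$.

\begin{lemma}\label{l:regular}
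If $G$ has no cycle, then a plan on $N$ days that are all regular has score at most $4R-N/M$.
\end{lemma}
\begin{proof}
Fix a class~$I_g$.
Its two live residues can be written $\rho$ and $\rho+\delta$ with $1\le\delta\le6$.
For $k\equiv\rho\pmod{12}$, call $k$ and $k+\delta$ \emph{partners} for this class.
If both are days of the plan, each contains $n$ items of~$I_g$, and they share none because $\delta<10$.
So they partition~$I_g$, which gives $f^g_k+f^g_{k+\delta}=0$.
At most two live days have their partner outside the plan, and $f^g_k=0$ on days that are not live.
Summing over all classes, we get
\[
\sum_ke_k=\sum_ke^{25}_k\le2R.
\]

We claim that any $12\cdot2^d+1$ consecutive days include one with non-zero excess.
Suppose not.
Let $k_0$ be the middle day, and $t$ its label.
Define $k_{j+1}$ as the partner of $k_j$ for the class step~$t+j$.
Since $|k_{j+1}-k_j|\le6$, the days $k_0,\dots,k_{2^d}$ all lie in the range, and $k_j$ has label $t+j$.
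Let $\xi_j$ indicate the bit items of step~$t+j$ present on day~$k_j$.
These are exactly the ones absent on day~$k_{j+1}$.
In Table~\ref{t:day} for day~$k_j$, column $E_{t+j}$ gives $P\xi_j=b$, and for $j\ge1$ column $Y_{t+j}$ gives $\src\xi_j=\tgt\xi_{j-1}$.
Thus $G$ has a walk with more than $2^d$ edges, hence a cycle.
This proves the claim.

At least $2N/M-1$ days therefore have $|e_k|\ge1$.
The score is
\[
\tfrac32\sum_ke_k-\tfrac12\sum_k|e_k|\le3R+\tfrac12-N/M\le 4R-N/M.\qedhere
\]
\end{proof}

It remains to handle irregular days.
An item of gap~$10$ can appear more often than once per round, and so supply extra weight.
The next lemma shows that the resulting imbalance outweighs this gain.

\begin{lemma}\label{l:drift}
Let $0\le r\le24$, and consider a finite plan.
If $r\ge1$, assume that $e^0_k=0$ on all its days.
Let $p$ be the number of days with $e^r_k\ne0$.
Then $\sum_k\psi(e^r_k)\le R-p/4$.
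\end{lemma}
\begin{proof}[Proof sketch]
Labels cannot appear more often than once per round.
Any other item can move its phase backwards by at most two days per appearance.
To gain one appearance, it must travel through all twelve residues, and so appear about four times on days that are not live for its class.
These misplaced appearances cost more than the extra one brings.
See Appendix~\ref{a:drift} for the full proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:roster}]
By Lemma~\ref{l:exact}, we may assume that $G$ has no cycle.
We prove the following statement by downward induction on $r\in\{0,\dots,25\}$:
\begin{quote}
a plan on $N$ days, with $e^s_k=0$ for all $s<r$ and all days~$k$, has score at most $4RB_r-N/M$.
\end{quote}
The case $r=25$ is Lemma~\ref{l:regular}.
The case $r=0$ is the proposition, with $c=4RB_0$.

Let $r\le24$, and let $p$ be the number of days with $e^r_k\ne0$.
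The other $N-p$ days form at most $p+1$ intervals, and the induction hypothesis applies to each of them.
Together, they score at most
\[
4(p+1)RB_{r+1}-(N-p)/M.
\]
On the $p$ remaining days, \eqref{eq:levels} gives $|e_k-B_re^r_k|\le2RB_{r+1}$.
As $\psi$ is $2$-Lipschitz and positively homogeneous, $\psi(e_k)\le B_r\psi(e^r_k)+4RB_{r+1}$.
By Lemma~\ref{l:drift}, these days together score at most
\[
B_r(R-p/4)+4pRB_{r+1}.
\]
The total score is therefore at most
\[
RB_r+4RB_{r+1}-N/M+p\big(8RB_{r+1}+1/M-B_r/4\big).
\]
Since $B_r=64RB_{r+1}$, the coefficient of $p$ is negative, and the total is at most $4RB_r-N/M$.
\end{proof}

\subsection{Schedulability with implicit deadlines}\label{ss:implicit}

We now turn a roster and integers $c,M$ into a task system for $m\ge2$ processors.
Let $a$ be the largest gap, and put
\begin{gather*}
W=(m-1)L+\sum_iw_i,\qquad Z=aW+2,\\
K=M\big(c+2(Z+1)L+2W+2\big),\qquad H=K+Z.
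\end{gather*}
Let $Q$ be any integer with $Q\ge(H+2)W$; in particular, $Q\ge KL$.
The system $\mathcal T$ has implicit deadlines, and consists of
\begin{itemize}
\item $m-1$ \emph{frame} tasks, with budget $L$ and period $Q$;
\item one task per item $i$, with budget $w_i$ and period $a_iQ$;
\item one \emph{long} task, with budget $HQ-KL+1$ and period $HQ$.
\end{itemize}
Frame and item tasks are called \emph{short}, and their budgets sum to~$W$.
A long job starts with laxity $KL-1$.

\begin{lemma}\label{l:yes}
Assume that the roster is exact.
Then there is a job sequence with one long job, released at time~$0$ and needing its full budget, and with short jobs released before time~$KQ$, that has the following property.
Under any work-conserving policy that does not run the long job while a short job waits, the long job waits for $KL$ time units within $[0,KQ)$.
\end{lemma}
\begin{proof}
Take a plan in which every excess is~$0$, and let $s_k=k(Q+L)$ for $0\le k<K$.
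Every frame task releases a job at~$s_k$.
The items of $X_k$ release their jobs one after the other: each does so at $s_k$ plus the total weight of the preceding ones.
All jobs need their full budget.
Two releases of item~$i$ are at least $a_i(Q+L)-L\ge a_iQ$ apart, so this is a job sequence.

If no short job waits, exactly $m$ short jobs are active throughout each interval $[s_k,s_k+L)$, and none at other times.
By induction on time, the policy indeed runs all of them without delay.
So the long job waits during these $K$ intervals.
The last one ends at $(K-1)Q+KL\le KQ$.
\end{proof}

A \emph{burst} of a schedule is a maximal time interval throughout which some short job is active.

\begin{lemma}\label{l:no}
Consider any job sequence under any work-conserving policy, up to the first miss.
\begin{enumerate}
\item Every burst has length at most $W$, and contains at most one job of each short task.
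\item If the roster is $(c,M)$-lossy, then an active long job always has laxity at least~$W$.
\end{enumerate}
Neither statement depends on the relative deadlines of the short tasks.
\end{lemma}
\begin{proof}
1. The long task uses at most one of the $m\ge2$ processors, so some short job runs at every instant of a burst.
If the burst starts at~$s$, each short task releases at most one job in $[s,s+Q)$.
These jobs bring at most $W<Q$ units of work, so the burst ends by $s+W$.

2. Consider a long job released at time~$r$.
Every burst meeting $[r,r+HQ)$ starts at some time $s\in(r-W,r+HQ)$.
Assign this burst to day
\[
\left\lfloor\frac{s-r+W}{Q-W}\right\rfloor .
\]
As $Q\ge(H+2)W$, we have $HQ+W\le(H+1)(Q-W)$, so the day lies in $\{0,\dots,H\}$.
Let $X_k$ be the set of items that have a job in a burst of day~$k$.

Suppose that two jobs of item~$i$ lie in bursts starting at $s\le s'$.
Then $s'-s\ge a_iQ-W\ge a_i(Q-W)$, so their days differ by at least~$a_i$.
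Hence $(X_k)$ is a plan on $H+1$ days.
The same computation, with $1$ in place of~$a_i$, shows that every short task has at most one job per day.

Let $z_k$ be the total time, within the bursts of day~$k$, during which $m$ short jobs run.
At each such instant some item runs, because there are only $m-1$ frame tasks.
This gives $z_k\le L+e_k$.
Counting all the work of the day gives $mz_k\le mL+e_k$.
Using the first bound if $e_k<0$ and the second otherwise, we obtain $z_k\le L+\psi(e_k)/2$.

The long job waits only when $m$ short jobs run.
Its total waiting time is thus at most
\[
\sum_{k=0}^{H}z_k\le(H+1)L+\frac{c-K/M}{2}=KL-W-1 .
\]
Its laxity therefore never falls below~$W$.
\end{proof}

\begin{theorem}\label{th:implicit}
For every fixed $m\ge2$ and $\varepsilon>0$, EDF-schedulability and RM-schedulability are \PSPACE-hard, even for task systems with implicit deadlines, four distinct periods and utilisation at most $1+\varepsilon$.
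\end{theorem}
\begin{proof}
Given $G$, build the roster of Proposition~\ref{p:roster}, and then $\mathcal T$ with $Q=(H+2)W\lceil1/\varepsilon\rceil$.
This takes polynomial time.
The periods are $Q$, $10Q$, $12Q$ and $HQ$, and the utilisation is at most $1+W/Q\le1+\varepsilon$.
\begin{itemize}
\item If $G$ has a cycle, take the job sequence of Lemma~\ref{l:yes}.
Its short jobs have deadlines at most $(K+a)Q<HQ$, and periods smaller than~$HQ$.
Both policies thus prefer them to the long job, whose laxity drops to~$-1$.
So a deadline is missed.
\item If $G$ has no cycle, apply Lemma~\ref{l:no}.
The first miss cannot be that of a short job, since bursts last at most $W<Q$.
Nor can it be that of a long job, whose laxity stays positive.
So no deadline is missed.
\end{itemize}
Hence, under either policy, $\mathcal T$ is schedulable iff $G$ has no cycle.
We conclude by Lemma~\ref{l:cycle}, as \PSPACE{} is closed under complement.
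\end{proof}

\begin{remark}
For EDF, the bound $1+\varepsilon$ cannot be replaced by~$1$, since every system with implicit deadlines and utilisation at most~$1$ is EDF-schedulable~\cite{GFB03}.
Also, the proof of Lemma~\ref{l:no} does not use that release and execution times are integers.
Theorem~\ref{th:implicit} therefore holds over dense time as well.
\end{remark}

\subsection{Schedulability and priority assignment with constrained deadlines}\label{ss:constrained}

In~$\mathcal T$, all misses can be avoided by giving the long task the highest priority.
We now remove this option by shortening the other deadlines.
Let $m=2$, and let $\mathcal T'$ be $\mathcal T$ with the relative deadline of every short task set to $W-1$.
There are at least three short tasks, so each has budget at most $W-2$.

\begin{theorem}\label{th:urgency}
On two processors, $\mathcal A$-schedulability is \PSPACE-hard for every policy $\mathcal A$ that respects urgency.
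\end{theorem}
\begin{proof}
By Lemma~\ref{l:cycle} and Proposition~\ref{p:roster}, it suffices to show that $\mathcal T'$ is schedulable if the roster is $(c,M)$-lossy, and is not if the roster is exact.
Observe that, while a long job has laxity at least~$W$, every active short job is more urgent than it.

Assume that the roster is $(c,M)$-lossy.
By Lemma~\ref{l:no}, long jobs keep laxity at least~$W$, so they do not miss.
By the observation, a short job waits only when two other short jobs of its burst run.
If its budget is~$C$, it thus completes within $C+(W-C)/2\le W-1$ time units.

Assume that the roster is exact.
Extend the job sequence of Lemma~\ref{l:yes} as follows: for $j=1,\dots,W$, all short tasks release a job needing its full budget at time $(K+ja)Q$.
This respects the periods.
Suppose that no deadline is missed.

At time~$KQ$, the long job has laxity less than~$W$.
Otherwise, since laxity never increases, short jobs would have been preferred to it until then, and Lemma~\ref{l:yes} would give it laxity~$-1$.
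Each of the $W$ later releases requires $W$ units of short work within $W-1$ time units.
This does not fit on one processor, so the long job waits for at least one time unit.
All this happens before time $(H-1)Q$, while the long job is still active.
Its laxity becomes negative, a contradiction.
\end{proof}

\begin{theorem}\label{th:assign}
On two processors, the priority assignment problem is \PSPACE-hard.
\end{theorem}
\begin{proof}
We use $\mathcal T'$ again.
If the roster is $(c,M)$-lossy, the previous proof shows that the DM order meets all deadlines.

If the roster is exact, consider any priority order.
If the long task comes last, Lemma~\ref{l:yes} yields a miss.
Otherwise, the last task is a short task~$\tau$, of budget~$C$.
Release a long job and a job of~$\tau$ at time~$0$.
Release one job of each other short task, one after the other from time~$0$, and let all jobs need their full budget.
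Two jobs of higher priority than~$\tau$ are then active throughout $[0,W-C)$.
So the job of~$\tau$ cannot complete before time~$W$, and it misses its deadline.
\end{proof}

\subsection{Numbers in unary}\label{ss:unary}

The reductions above use exponentially large numbers.
A simpler roster shows that small numbers do not make the problems tractable.

\begin{theorem}\label{th:unary}
The problems of Theorems~\ref{th:implicit}, \ref{th:urgency} and~\ref{th:assign} are \coNP-hard when numbers are written in unary.
\end{theorem}
\begin{proof}
Given $3q$ positive integers with sum~$qL$, it is \NP-hard to decide whether they can be split into $q$ groups of sum~$L$, even in unary (\textsc{3-Partition}~\cite{GJ79}).
Take these integers as the weights of items of gap~$q$, with quota~$L$.
If a split exists, repeating it shows that the roster is exact.

Otherwise, consider $q$ consecutive days of a plan.
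They contain each item at most once, so their excesses sum to at most~$0$.
The excesses are not all zero, so one is negative.
Since $\psi(e)=e+\min(e,0)$, these days score at most~$-1$.
A block of fewer than $q$ days scores at most~$qL$.
Hence the roster is $(qL+1,q)$-lossy.

The numbers $W$, $K$, $H$ and $Q$ are now polynomial in $q$ and~$L$, and the three proofs apply to this roster.
\end{proof}

\section{Membership results}\label{s:member}

The upper bounds follow from known arguments, which we include for completeness.
The first uses the finite state space of~\cite{BC07,BM12,GGL13}.

\begin{proposition}\label{p:pspace}
Priority assignment, and schedulability under EDF, FP, LLF and EDZL, are in \PSPACE{}.
\end{proposition}
\begin{proof}
A state records, for each task, the time since its last release (capped at its period), whether it has an active job, and the unused budget of that job.
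States have polynomial size, and each of these policies makes its choice from the state in polynomial time.
A miss can thus be found in nondeterministic polynomial space, by guessing releases and completions one time unit at a time.
Savitch's theorem gives the result for schedulability.
For priority assignment, we try all orders in turn.
\end{proof}

The second relies on the fact that, under FP, a miss depends only on a bounded part of the past (see also~\cite{SL16}).

\begin{proposition}\label{p:conp}
With numbers in unary, FP-schedulability is in \coNP{}.
\end{proposition}
\begin{proof}[Proof sketch]
If a miss is possible, it can be produced within a time window no longer than the sum of the relative deadlines.
See Appendix~\ref{a:conp}.
\end{proof}

\section{Conclusion}\label{s:conclusion}

\begin{table}[ht]
\centering
\caption{Complexity of global scheduling for sporadic tasks}\label{t:summary}
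\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Problem & $m$ & Deadlines & Binary & Unary\\
\hline
EDF & any $\ge2$ & implicit or constrained & \PSPACE-complete & \coNP-hard\\
FP, RM, DM & any $\ge2$ & implicit or constrained & \PSPACE-complete & \coNP-complete\\
LLF, EDZL & $2$ & constrained & \PSPACE-complete & \coNP-hard\\
Priority assignment & $2$ & constrained & \PSPACE-complete & \coNP-hard\\
\hline
\end{tabular}
\end{table}

We determined the complexity of schedulability for sporadic tasks under the standard global policies; Table~\ref{t:summary} collects the results.
Competition for two processors is enough for independent tasks to carry out any polynomial-space computation.
Consequently, unless $\NP=\PSPACE$, neither schedulability nor the possibility of a miss always has a short certificate that can be checked in polynomial time.

\paragraph{Perspectives.}
Our results do not settle \emph{feasibility}, which asks whether every job sequence admits some valid schedule, nor its online variant~\cite{BM12}.
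An unrestricted scheduler could run the short jobs of Lemma~\ref{l:yes} one after the other, so a different encoding is needed.
The exact complexity of EDF with numbers in unary also remains open, and over dense time we only obtain lower bounds.
Finally, Theorem~\ref{th:implicit} uses one task of utilisation close to~$1$.
It would be interesting to know whether hardness persists for implicit deadlines when every task has small utilisation.

\begin{thebibliography}{99}
\small
\bibitem{AJL26} \'E.~Andr\'e, S.~Jacobs and E.~Lefaucheux. Parametric disjunctive timed networks. In \emph{CSL}, 2026. arXiv:2512.04991.
\bibitem{BC07} T.~P. Baker and M.~Cirinei. Brute-force determination of multiprocessor schedulability for sets of sporadic hard-deadline tasks. In \emph{OPODIS}, 2007.
\bibitem{BBLS15} N.~Bene\v{s}, P.~Bezd\v{e}k, K.~G. Larsen and J.~Srba. Language emptiness of continuous-time parametric timed automata. In \emph{ICALP}, 2015.
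\bibitem{BM12} V.~Bonifaci and A.~Marchetti-Spaccamela. Feasibility analysis of sporadic real-time multiprocessor task systems. \emph{Algorithmica}, 63(4), 2012.
\bibitem{BM25} V.~Bonifaci and A.~Marchetti-Spaccamela. Feasibility analysis of recurrent DAG tasks is PSPACE-hard. \emph{Theoretical Computer Science}, 2025.
\bibitem{DB11} R.~I. Davis and A.~Burns. A survey of hard real-time scheduling for multiprocessor systems. \emph{ACM Computing Surveys}, 43(4), 2011.
\bibitem{DL78} S.~K. Dhall and C.~L. Liu. On a real-time scheduling problem. \emph{Operations Research}, 26(1), 1978.
\bibitem{ER10} F.~Eisenbrand and T.~Rothvo\ss. EDF-schedulability of synchronous periodic task systems is coNP-hard. In \emph{SODA}, 2010.
\bibitem{EY15} P.~Ekberg and W.~Yi. Uniprocessor feasibility of sporadic tasks with constrained deadlines is strongly coNP-complete. In \emph{ECRTS}, 2015.
\bibitem{EY17} P.~Ekberg and W.~Yi. Fixed-priority schedulability of sporadic tasks on uniprocessors is NP-hard. In \emph{RTSS}, 2017.
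\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GGL13} G.~Geeraerts, J.~Goossens and M.~Lindstr\"om. Multiprocessor schedulability of arbitrary-deadline sporadic tasks: complexity and antichain algorithm. \emph{Real-Time Systems}, 49(2), 2013.
\bibitem{GFB03} J.~Goossens, S.~Funk and S.~Baruah. Priority-driven scheduling of periodic task systems on multiprocessors. \emph{Real-Time Systems}, 25, 2003.
\bibitem{HO15} H.-M. Ho and J.~Ouaknine. The cyclic-routing UAV problem is PSPACE-complete. In \emph{FoSSaCS}, 2015.
\bibitem{JP86} M.~Joseph and P.~Pandya. Finding response times in a real-time system. \emph{The Computer Journal}, 29(5), 1986.
\bibitem{LW82} J.~Y.-T. Leung and J.~Whitehead. On the complexity of fixed-priority scheduling of periodic, real-time tasks. \emph{Performance Evaluation}, 2(4), 1982.
\bibitem{LL73} C.~L. Liu and J.~W. Layland. Scheduling algorithms for multiprogramming in a hard-real-time environment. \emph{Journal of the ACM}, 20(1), 1973.
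\bibitem{Orlin81} J.~B. Orlin. The complexity of dynamic languages and dynamic optimization problems. In \emph{STOC}, 1981.
\bibitem{SL16} Y.~Sun and G.~Lipari. A pre-order relation for exact schedulability test of sporadic tasks on multiprocessor global fixed-priority scheduling. \emph{Real-Time Systems}, 52(3), 2016.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{s:hard}}

\subsection{Proof of Lemma~\ref{l:drift}}\label{a:drift}

For every $\pi\in[5/4,7/4]$ and every~$e$, we have $\psi(e)\le\pi e-|e|/4$.
Since the $e^r_k$ are integers, it suffices to find \emph{prices} $\pi_k\in[5/4,7/4]$ such that
\begin{equation}\label{eq:price}
\sum_k\pi_k\,e^r_k\le R.
\end{equation}
Let $N$ be the number of days of the plan.

\paragraph{Case $r=0$.}
Take $\pi_k=3/2$.
Each label appears at most $\lceil N/12\rceil$ times, so $\sum_ke^0_k\le12\lceil N/12\rceil-N\le11$.
Then \eqref{eq:price} holds, as $R\ge17$.

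\paragraph{Case $r\ge1$.}
Take $\pi_k=7/4$ if $k$ is live for~$I_r$, and $\pi_k=5/4$ otherwise.
We first show that, if an item of~$I_r$ appears on days $k_1<\dots<k_q$, then
\begin{equation}\label{eq:item}
\sum_{j=1}^q\pi_{k_j}\le\frac74\Big(\frac N{12}+1\Big)+1 .
\end{equation}
We may assume $q\ge1$.
Define the \emph{phases} $h_j=k_j-12j$, and let $\Delta=h_1-h_q$.
Then $h_j$ is live iff $k_j$ is, and the gap constraint reads $h_{j+1}\ge h_j-2$.
Moreover, $12(q-1)=k_q-k_1+\Delta$, so
\[
q\le1+\frac{N+\Delta}{12}.
\]
If $\Delta\le0$, this already gives~\eqref{eq:item}.

Let $\Delta>0$.
The running minimum of the phases goes from $h_1$ to at most~$h_q$, and drops by at most~$2$ at a time.
So the phases take at least $\Delta/2$ distinct values in $(h_q,h_1]$.
At most $2(\Delta/12+1)$ integers of this interval are live.
Hence at least $\Delta/3-2$ appearances have price~$5/4$, and
\[
\sum_{j=1}^q\pi_{k_j}
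\le\frac74\,q-\frac12\Big(\frac\Delta3-2\Big)
\le\frac74\Big(\frac N{12}+1\Big)+1+\Big(\frac7{48}-\frac16\Big)\Delta .
\]
The last term is negative, which proves~\eqref{eq:item}.

The class has $2n$ items.
We have $\nu^r_k=1$ on live days and $\nu^r_k=0$ on the others, and at least $2(N/12-1)$ days are live.
Therefore
\[
\sum_k\pi_ke^r_k
\le2n\left(\frac74\Big(\frac N{12}+1\Big)+1\right)-\frac74\,n\cdot2\Big(\frac N{12}-1\Big)
=9n\le R,
\]
which is~\eqref{eq:price}.\qed

\section{Proofs of Section~\ref{s:member}}

\subsection{Proof of Proposition~\ref{p:conp}}\label{a:conp}

Number the tasks $\tau_1,\tau_2,\dots$ by decreasing priority, and let $D_i$ be the relative deadline of~$\tau_i$.
Suppose that, in some job sequence, the first miss occurs at time~$t$ and concerns~$\tau_k$.
Put $t_i=t-(D_i+\dots+D_k)$ for $i\le k$, and $t_{k+1}=t$.
For each $i\le k$, keep the jobs of $\tau_i$ released in $[t_i,t)$, and delete all other jobs.

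We show by induction on $i\le k$ that the kept jobs of~$\tau_i$ run at the same instants as before, up to time~$t$, and that $\tau_i$ is active at the same instants of $[t_{i+1},t)$ as before.
A kept job of~$\tau_i$ runs exactly when it is active and fewer than $m$ of $\tau_1,\dots,\tau_{i-1}$ are.
By the induction hypothesis, the activity of these tasks is unchanged on $[t_i,t)$, which gives the first claim.
A job of~$\tau_i$ released before~$t_i$ had its deadline before $t_{i+1}\le t$, so it had completed by then.
This gives the second claim.

The job that missed was released at~$t_k$, so it is kept and still misses.
After a shift in time, we obtain a job sequence that produces a miss by time $\sum_iD_i$.
With numbers in unary, this sequence can be guessed and simulated in polynomial time.\qed

\end{document}
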